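# Permanent oscillatons from fast soliton collisions in a three component BEC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We follow a fast collision of two polar solitons in a spin-1 condensate to infinite time. For every antiferromagnetic coupling we prove that each outgoing wave converges locally to an exact oscillaton. The limiting frequency is nonzero unless the incoming spinors are parallel or orthogonal, and we compute its leading term with no fitted parameters. The spin acquired in the collision removes a threshold resonance of the polar soliton, and this lets us show that the radiation escapes.

---

The mean field theory of spinor condensates goes back to Ho and to Ohmi and Machida [1]. With attractive interactions, a one dimensional $F=1$ condensate carries bright solitons. Two ratios of the coupling constants give integrable equations. One was solved by Ieda, Miyakawa and Wadati [2]. The other gives a system of Manakov type, for which inverse scattering yields the long time behavior [3].

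For other ratios Szańkowski, Trippenbach, Infeld and Rowlands [4] found numerically that two polar solitons leave a collision as *oscillatons*, whose spin populations oscillate. They gave an exact ansatz for these waves and fitted its parameters to the simulations. Later work added simulations and approximate profiles [5,6]. The internal modes of the underlying two component solitons had been studied in [7]. To our knowledge it has not been proved that a collision produces oscillatons, nor has their frequency been derived from the incoming data. The rigorous theory of fast scalar collisions in [8] reaches times logarithmic in the speed.

This Letter settles both questions for fast antiferromagnetic collisions. We state the outcome first and then derive it.

In the units of [4] the condensate obeys
$$i\Psi_t+\Psi_{xx}+(\Psi^\dagger\Psi)\Psi+\gamma\sum_{a=1}^3(\Psi^\dagger\hat f^a\Psi)\hat f^a\Psi=0 .\tag{1}$$
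The integrable cases are $\gamma=0,1$. We assume throughout that $\gamma<0$, which includes the value $\gamma=-1$ simulated in [4].

A polar spinor is determined by a phase and an axis. Take the quantization axis perpendicular to the axes of both solitons. Then $\Psi=(u_+,0,-u_-)^T$ for all time, and (1) reduces exactly to
$$iu_t+u_{xx}+N(u)=0,\qquad N_\pm(u)=\big[(1+\gamma)|u_\pm|^2+(1-\gamma)|u_\mp|^2\big]u_\pm .\tag{2}$$
Put $\rho=|u|^2$, $J=\operatorname{Im}\bar u\cdot u_x$ and $F=\frac12\rho^2+\frac\gamma2(|u_+|^2-|u_-|^2)^2\le\frac12\rho^2$. Then
$$\rho_t+2J_x=0,\qquad J_t+\big(2|u_x|^2-\tfrac12\rho_{xx}-F\big)_x=0 .\tag{3}$$
The populations $M_\pm=\int|u_\pm|^2$, the momentum $P=\int J$ and the energy $E=\int(|u_x|^2-F)$ are conserved. The norm is $M=M_++M_-$ and the spin is $S=M_+-M_-$. We use Schwartz data, for which solutions are global and remain Schwartz.

We call $k\operatorname{sech}(k(x-y))\,(e^{i\theta_+},e^{i\theta_-})$ a *polar profile* of amplitude $k$ and center $y$. In their rest frames the incoming solitons are
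$$U_j=k_j\operatorname{sech}(k_jx)\,e^{i(k_j^2t+\tau_j)}(e^{i\alpha_j},e^{-i\alpha_j}),\qquad j=1,2,$$
and $\alpha=\alpha_2-\alpha_1$ is the angle between their axes. We give them momenta $p_1=-p$ and $p_2=p$, so that $\Delta p=2p$, by the boosts
$$\mathcal B_jf=e^{i(p_jx-p^2t)}f(t,x-2p_jt).$$

An oscillaton is a solution $u_\pm=e^{i\mu_\pm t}\eta_\pm(x)$ with real $\eta_\pm$ and frequency $\omega=\mu_+-\mu_-\ne0$. Treating pairs such as $\mu=(\mu_+,\mu_-)$ as diagonal matrices, we have
$$-\eta''+\mu\eta-N(\eta)=0 .\tag{4}$$
We write $\eta_\mu$ for the even solution close to a polar profile, constructed below. Finally, define
$$\mathcal I=\sum_{n\ \mathrm{odd}}\frac{4(2n+1)}{n(n+1)\,[\,n(n+1)-2-4\gamma\,]},\qquad S_j=(-1)^j\,\frac{8(1-\gamma)k_1k_2\sin2\alpha}{\Delta p}.\tag{5}$$

**Theorem.** *Fix $\gamma<0$, $k_1,k_2>0$ and $\alpha$ with $\sin2\alpha\neq0$. Let $u$ solve (2) and equal $\mathcal B_1U_1+\mathcal B_2U_2$ at a time $-T_0\le-1$. If $p$ is large enough, then for $j=1,2$ there are constants $\mu^j$, $q_j$ and functions $x_j(t)$, $\theta^j_\pm(t)$ such that, as $t\to+\infty$,*
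$$e^{-i\theta^j(t)}\,u(t,x+x_j(t))\to e^{iq_jx}\eta_{\mu^j}(x)\quad\text{locally uniformly in }x,$$
*with $\dot x_j\to2q_j$ and $\dot\theta^j_\pm\to\mu^j_\pm+q_j^2$. Here $q_j=p_j+O(p^{-1})$. The limit has norm $4k_j+O(p^{-7/5})$, spin $S_j+O(p^{-7/5})$ and frequency*
$$\boxed{\ \omega_j=(-1)^{j+1}\,\frac{8(1-\gamma)\,k_jk_1k_2}{\mathcal I}\,\frac{\sin2\alpha}{\Delta p}+O(p^{-7/5}).\ }\tag{6}$$
*The threshold for $p$ and the error constants do not depend on $T_0,\tau_1,\tau_2$.*

If spin is quantized along the axis of the first soliton, as in [4], the density of the middle component near $x_j(t)$ approaches
$$\tfrac12\big[\eta_+^2+\eta_-^2+2\eta_+\eta_-\cos(\theta^j_+-\theta^j_--2\alpha_1)\big].$$
The oscillation therefore has almost full contrast and never dies out. At leading order, (5) and (6) account for several observations of [4]: opposite outgoing spins, independence of the phases, a maximum at $\alpha=\pi/4$, and mirror symmetry of $|\omega|$ about $\alpha=\pi/2$. In [5] the momentum dependence was fitted by $e^{-ap}/p^b$. For polar pairs at large $p$, the law is $1/p$.

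The main obstacle is that the linearization at a polar soliton has a threshold resonance. A nonzero spin removes it, but the spin and the radiation amplitude are both of order $1/p$. A stability theorem with an unspecified basin of attraction would not be enough. We compute the collision, keep the two waves near polar profiles for all time, and then prove relaxation with estimates that track the size of $\omega$.

We write $s=\operatorname{sech}x$, $\langle x\rangle=(1+x^2)^{1/2}$ and $\langle f,g\rangle=\operatorname{Re}\int\bar f\cdot g$. The constants $c,C>0$, and those implied by $\lesssim$, are independent of $p$ and $t$.

We begin with the profiles. At $\mu=(1,1)$, Eq. (4) has the solution $(s,s)$. Let
$$L_g=-\partial_x^2+1-(2-g)s^2 .$$
The linearization of (4) acts as $L_0$ on imaginary perturbations. On real ones it acts as $L_{-4}$ in the symmetric direction $(1,1)$ and as $L_{-4\gamma}$ in the antisymmetric direction $(1,-1)$. Here $L_0\ge0$ has kernel $s$, $L_{-4}$ has kernel $s'$, and $L_{-4\gamma}$ is strictly positive.

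The implicit function theorem, in an exponentially weighted space of even functions, gives a smooth family $\eta_\mu$ for $\mu$ near $(1,1)$. It is $O(e^{-3|x|/4})$ together with its derivatives. Other amplitudes follow by scaling. Differentiating (4) gives, up to $O(|\mu-(1,1)|^2)$,
$$M(\eta_\mu)=2+\mu_++\mu_-,\qquad S(\eta_\mu)=-\mathcal I\,\omega,\qquad \mathcal I=2\int s\,L_{-4\gamma}^{-1}s>0 .\tag{7}$$
In particular $\mu\mapsto(M_+,M_-)$ is locally invertible.

To obtain the series in (5), expand in the complete system $\phi_n=sP_n'(\tanh x)$, $n\ge1$, where $P_n$ are the Legendre polynomials. These functions are orthogonal with weight $s^2$, and
$$L_g\phi_n=[n(n+1)-2+g]s^2\phi_n,\qquad \int s^2\phi_n^2=\frac{2n(n+1)}{2n+1},\qquad \int s\phi_n=1-(-1)^n .$$

We also use Weinstein's result [9] that $L_{-4}$ is $H^1$ coercive on $\{s,s'\}^\perp$ and $L_0$ on $\{s\}^\perp$. Together with $L_{-4\gamma}>0$, it gives the usual energy bound. If $f$ lies at a small $H^1$ distance $d$ from the set of polar profiles $U$ of amplitude $k$, then
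$$(E+k^2M)(f)-(E+k^2M)(U)\ge c\,d^2-C\,(M(f)-4k)^2 .\tag{8}$$

Next we pass through the collision. Let $[f]=\|f\|_2+p^{-1}\|f_x\|_2$.

**Lemma 1.** *Fix $t_1\ge1$. At time $t_1$ we have $u=\sum_j\mathcal B_j(U_j+H_j)+r$, where $[r]=O(p^{-2})$ and every Schwartz seminorm of $H_j$ is $O(p^{-1})$. Moreover*
$$M(U_j+H_j)=4k_j+O(p^{-2}),\qquad S(U_j+H_j)=S_j+O(p^{-2}).$$
*The constants may depend on $t_1$.*

*Proof.* Let $j'$ denote the other index and $\rho_j=|\mathcal B_jU_j|^2$. The cross terms in $N(\mathcal B_1U_1+\mathcal B_2U_2)$ are
$$\sum_j\rho_{j'}\Gamma_j\,\mathcal B_jU_j+\sum_je^{i(3p_jx-p^2t)}C_j,\qquad \Gamma_{j,\pm}=\tfrac12\big[3+\gamma+(1-\gamma)e^{\pm2i(\alpha_{j'}-\alpha_j)}\big].$$
Each $C_j$ contains both envelopes, so $C_j$ and $p^{-1}\partial_tC_j$ are $O(e^{-cp|t|})$ in every Sobolev norm.

In the rest frame of soliton $j$, define $H_j$ by
$$i\partial_tH_j+\partial_x^2H_j+N'(U_j)H_j=-\rho_{j'}\Gamma_jU_j,\qquad H_j(-T_0)=0 .$$
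The source is $O(e^{-cp|t|})$ in each weighted Sobolev norm. By Gronwall's inequality, $H_j=O(p^{-1}e^{-cpt_-})$ in these norms for $t\le t_1$, where $t_-=\max(-t,0)$.

The homogeneous equation conserves $\langle U_{j,\pm},H_{j,\pm}\rangle$. Hence
$$\frac{d}{dt}\,2\langle U_{j,\pm},H_{j,\pm}\rangle=\mp\frac{1-\gamma}2\sin2(\alpha_{j'}-\alpha_j)\int\rho_1\rho_2\,dx .$$
Since $\iint\rho_1\rho_2\,dx\,dt=8k_1k_2/\Delta p$, the formulas for $M$ and $S$ follow.

Now set
$$u_{\rm a}=\sum_j\mathcal B_j(U_j+H_j)+\frac1{8p^2}\sum_je^{i(3p_jx-p^2t)}C_j .$$
Under $i\partial_t+\partial_x^2$, the last sum cancels the $C_j$ terms up to $O(p^{-1}e^{-cp|t|})$. Every other term of the residual contains two factors $H$, or the last sum, or an $H_j$ times the other soliton. Therefore
$$[\text{residual}]\lesssim\big(p^{-2}+p^{-1}\langle pt\rangle^{-2}\big)e^{-cpt_-}.$$
Both $u_{\rm a}$ and $p^{-1}\partial_xu_{\rm a}$ are bounded, and $\|f\|_\infty\lesssim p^{1/2}[f]$. So $[N(u)-N(u_{\rm a})]\lesssim[u-u_{\rm a}]$ as long as $[u-u_{\rm a}]\le p^{-1}$. The initial difference is $O(p^{-2}e^{-cpT_0})$. Duhamel's formula and Gronwall's inequality give $[u-u_{\rm a}]\lesssim p^{-2}$ up to time $t_1$, uniformly in $T_0$. ∎

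To continue beyond $t_1$ we use localized actions, following Martel, Merle and Tsai [10]. Their monotonicity estimate does not cover a cubic nonlinearity. We therefore let the solution choose a dividing point where its density is low. Defining this point by a maximum is in the spirit of Graf's construction in many body scattering [11].

Fix a smooth convex function $\Omega$ equal to $\max(x,0)$ outside $[-1,1]$, and let $\psi=\Omega'$. The square roots of $\psi$, $1-\psi$ and $\psi'$ are Lipschitz.

**Lemma 2.** *Let $0<mR_0\le1$, $R=(R_0^2+t)^{1/2}$ and $\ell=R^2/R_0$. Let $u$ solve (2) on $[0,T]$, and suppose that for some constant $M_*$,*
$$\Big|\int_y^\infty\rho\,dx-M_*\Big|\le m\quad\text{for }|y|\le5\ell(t).$$
*Then there are points $y(t)$ with $|y(t)|\le\ell(t)$ such that $I(t)=\int\psi\big(\frac{x-y(t)}{R}\big)J\,dx$ satisfies $I(t)\ge I(0)-Cm/R_0$.*

*Proof.* Define
$$\mathcal W(t,y)=\int R\,\Omega\Big(\frac{x-y}R\Big)\rho\,dx+M_*y,\qquad \Phi_z(t)=\mathcal W(t,z\ell)-\frac m2z^2\ell,\qquad \Phi=\max_{|z|\le4}\Phi_z .$$
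For $|y|\le4\ell$ we have $|\mathcal W_y|\le m$, so every maximizer has $|z|\le1$. Choose one at each time and put $y=z\ell$.

The function $\mathcal W_{yy}$ is $\rho$ averaged over a distance $R$. By maximality, the local norm $\mathfrak n=\int_{|x-y|\le R}\rho$ satisfies
$$R\,\mathfrak n\le\mathcal W(y+3R)+\mathcal W(y-3R)-2\mathcal W(y)\le9mR^2/\ell .$$
Thus $\mathfrak n\le9mR_0/R$.

Put $\xi=(x-z\ell)/R$ and $v=z\dot\ell+\dot R\xi$. Since $\ell$ is affine in $t$, Eq. (3) gives, at fixed $z$,
$$\ddot\Phi_z=\int\Big[\frac{\psi'(\xi)}R\big(|2u_x-ivu|^2-2F\big)-\frac{\psi'''(\xi)}{R^3}\rho+\ddot R\,(\Omega-\xi\psi)\rho\Big]dx .$$
All three weights vanish for $|\xi|>1$. We have $|2u_x-ivu|\ge2\big|\partial_x|u|\big|$. With $f=\sqrt{\psi'}\,|u|$,
$$\int\psi'\rho^2\le\mathfrak n\|f\|_2\|f_x\|_2\le2\int\psi'\,(\partial_x|u|)^2+C(\mathfrak n^3+\mathfrak nR^{-2}).$$
At a maximizer, therefore,
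$$\ddot\Phi_z\ge-C(\mathfrak n^3R^{-1}+\mathfrak nR^{-3})\ge-CmR_0R^{-4}.$$

The function $\Phi$ is semiconvex, being a maximum of functions with uniformly bounded second derivatives. At each time it is touched from below by a maximizing $\Phi_z$. Hence $\ddot\Phi\ge-CmR_0R^{-4}$ as a measure, and the slope $D(t)$ of the touching function lies between the one sided derivatives of $\Phi$. Integration gives $D(t)\ge D(0)-Cm/R_0$. Finally,
$$D=2I+\dot R\int(\Omega-\xi\psi)\rho+z\dot\ell\,\mathcal W_y-\frac m2z^2\dot\ell=2I+O(m/R_0).\qquad∎$$

Fix smooth nonnegative cutoffs with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $x\le-1$ and $\chi_2=1$ for $x\ge1$. Let $w_j=\mathcal B_j^{-1}(\chi_ju)$ be the two halves of the solution in their own frames.

**Lemma 3.** *For a large fixed $t_1$, all large $p$ and all $t\ge t_1$, the function $w_j(t)$ is within $O(p^{-1})$ in $H^1$ of a polar profile of amplitude $k_j$ and center $|y|\le t$. The quantities $M(w_j)$ and $P(w_j)$ stay within $O(p^{-2})$ of their values at $t_1$.*

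*Proof.* Let $m=\Lambda p^{-2}$. We choose $t_1$, then $\Lambda$, then $p$ large. In this proof only $C_1$ may depend on $t_1$, and no constant depends on $\Lambda$.

Assume that on $[t_1,T]$ each $w_j$ is within $\sqrt m$ of a polar profile with center $|y|\le t$, and that $|M(w_j)-4k_j|\le m$. By Lemma 1 this holds near $t_1$. By continuity it suffices to improve all three bounds by a factor of two.

In the region $|x|\le pt$, both $\rho$ and its integral are $O(m)$. Put
$$\sigma_j=\frac p4+\frac{k_j^2}{2p},\qquad R_0=\frac{pt_1}{100}.$$
Apply Lemma 2 from time $t_1$, with $Cm$ in place of $m$, in the frame centered at $2\sigma_2t$. Apply its mirror image at $-2\sigma_1t$. Both resulting weights vary only within $pt/4\le|x|\le pt$.

Multiply $u$ by the square roots of the left weight, the right weight, and one minus their sum. Call the pieces $u^{(1)},u^{(2)},u^{(0)}$, with norms $M_i$ and momenta $P_i$. Write $\delta$ for the change since $t_1$. Lemma 2 says that
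$$I_1=-P_1-\sigma_1M_1,\qquad I_2=P_2-\sigma_2M_2\qquad\text{satisfy}\qquad p\,\delta I_j\ge-Cm/t_1 .\tag{9}$$

Let $\mathcal A_0=E+\frac12p^2M$ and $\mathcal A_j=E-2p_jP+(k_j^2+p^2)M$. The latter is $E+k_j^2M$ in frame $j$. Norm and momentum split exactly among the pieces, and the energy splits with error $O(m^2+m/R_0^2)$. Thus
$$\sum_{i=0}^2\mathcal A_i(u^{(i)})+2p(I_1+I_2)=\mathcal A_0(u)+O(m^2+m/R_0^2),\tag{10}$$
and $\mathcal A_0(u)$ is conserved.

At $t_1$ the sum over $i$ exceeds the actions of the two solitons by at most $C_1p^{-2}$. This follows from Lemma 1, because each soliton is a critical point of its action. Also $\mathcal A_0(u^{(0)})\ge\|u^{(0)}_x\|_2^2+\frac14p^2M_0$. Let $d_j$ be the distance of $\mathcal B_j^{-1}u^{(j)}$ from the polar profiles. Then (8)–(10) give
$$d_1^2+d_2^2+\|u_x^{(0)}\|_2^2+p^2M_0+p|\delta I_1|+p|\delta I_2|\lesssim\mathfrak e:=C_1p^{-2}+m/t_1 .$$

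In particular $M_0\lesssim\mathfrak e/p^2$ and $|P_0|\lesssim\mathfrak e/p$. Conservation of $M$ and $P$ gives the same bounds for $\delta M_1+\delta M_2$ and $\delta P_1+\delta P_2$. The identity
$$\delta I_2-\delta I_1=\delta P_1+\delta P_2+\sigma_1\delta M_1-\sigma_2\delta M_2$$
then yields $|\delta M_j|\lesssim\mathfrak e/p^2$, and hence $|\delta P_j|\lesssim\mathfrak e/p$.

Recombine each outer piece with its share of $u^{(0)}$. We find that $w_j$ is within $C\sqrt{\mathfrak e}$ of a polar profile, and that
$$|\delta M(w_j)|+|\delta P(w_j)|\lesssim\mathfrak e/p .$$
For large $t_1$ and $\Lambda$, this improves the bounds on the distance and the norm.

The new center differs from the old one by $O(\sqrt m)$. To locate it, let $X=\int t\,a(x/t)|w_j|^2dx$, where $a$ is smooth, odd, compactly supported and equal to $x$ on $[-2,2]$. Polar profiles carry no current, so (3) gives $|\dot X|\lesssim\sqrt m+e^{-ct}$. Moreover $|X(t_1)|\le C_1/p$ and $X=4k_jy+O(t\sqrt m+te^{-ct})$. Hence $|y|\le t/2$. ∎

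We turn to small disturbances $W$ of an oscillaton. Write $N'(\eta_\mu)W=V_1W+V_2\bar W$, with real symmetric matrices $V_1,V_2$. For $Z=(W,\bar W)$ the linearized equation is $i\Sigma Z_t=\mathcal L_\mu Z$, where
$$\Sigma=\operatorname{diag}(1,1,-1,-1),\qquad \mathcal L_\mu=-\partial_x^2+\operatorname{diag}(\mu,\mu)-V_\mu,\qquad V_\mu=\begin{pmatrix}V_1&V_2\\V_2&V_1\end{pmatrix}.$$
We drop the subscript when $\mu=(1,1)$.

**Lemma 4.** *Let $\mathcal LZ=\lambda\Sigma Z$ with $\lambda>0$. If $Z$ decays exponentially, then $Z=0$. If $\lambda=1$ and $Z'$ decays exponentially, then $Z$ is a multiple of the resonance*
$$\varrho=(\tanh^2x,\ \tanh^2x,\ -s^2,\ -s^2).$$

*Proof.* The problem splits into the sectors $Z=(f,\pm f,h,\pm h)$. With $a=f+h$ and $b=f-h$ it reads
$$L_ga=\lambda b,\qquad L_0b=\lambda a,$$
where $g=-4$ for the upper sign and $g=-4\gamma>0$ for the lower. Let $A=\partial_x+\tanh x$, so that $L_0=A^*A$ and $AA^*=1-\partial_x^2$.

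For $g=-4$ we use the known identity $A^2L_{-4}L_0=(1-\partial_x^2)^2A^2$ [12]. It shows that $v=A^2b$ solves $(1-\partial_x^2)^2v=\lambda^2v$. So $v=0$ in the first case of the lemma, and $v$ is constant in the second. The kernel of $A^2$ is spanned by $s$ and $xs$, and $L_{-4}L_0$ annihilates both. Also $A^21=L_{-4}L_01=1$. Thus $b=0$ in the first case. In the second case $b$ is constant, which gives $\varrho$.

For $g>0$ and $\lambda\le1$, the function $v=Ab$ solves $(1-\partial_x^2)^2v+gAs^2A^*v=\lambda^2v$. In both cases we may integrate by parts to get
$$\int\Big(|v''|^2+2|v'|^2+(1-\lambda^2)|v|^2+gs^2|A^*v|^2\Big)dx=0 .$$
Hence $\lambda a=A^*v=0$, and $Z=0$.

For $g>0$ and $\lambda>1$, the free system has the distinct exponents $\pm i\sqrt{\lambda-1}$ and $\pm\kappa$, where $\kappa=\sqrt{1+\lambda}$. By Levinson's asymptotic theorem, the solutions that decay at $+\infty$ form a one dimensional space. We construct one as $(f,h)=\sum(f_n,h_n)s^n$ over $n=\kappa,\kappa+2,\dots$, starting from $f_\kappa=0$, $h_\kappa=1$. With $c_n=n(n+1)-2+g/2>0$, the recurrence is
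$$[(n+2)^2-1+\lambda]f_{n+2}=c_nf_n+\tfrac g2h_n,\qquad [(n+2)^2-1-\lambda]h_{n+2}=c_nh_n+\tfrac g2f_n .$$
The coefficients are nonnegative, and the ratio test gives convergence for $x>0$. There $h>0$ and
$$h''=\big(1+\lambda-2s^2+\tfrac g2s^2\big)h+\tfrac g2s^2f>0 .$$
So $h(0)>0>h'(0)$, and this solution is neither even nor odd. The even and odd parts of a decaying $Z$ must therefore both vanish. ∎

The next lemma measures how a nonzero frequency removes the resonance. Let $\|f\|_*^2=\int e^{-|x|/2}|f|^2dx$. Let $\Xi_\mu$ run over the six functions
$$(\eta_+,0),\quad(0,\eta_-),\quad x\eta,\quad i\eta',\quad i\partial_{\mu_+}\eta,\quad i\partial_{\mu_-}\eta ,\tag{11}$$
and let $\Xi$ denote their values at $\mu=(1,1)$.

**Lemma 5.** *Let $\omega=\mu_+-\mu_-$ be small and nonzero, with $|\mu_\pm-1|\le|\omega|$. For all real $\lambda$ and all compactly supported $Z\in H^2(\mathbb R;\mathbb C^4)$,*
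$$\|Z\|_*\le C|\omega|^{-1/2}\|(\mathcal L_\mu-\lambda\Sigma)Z\|_{L^1}+C\sum_\Xi\Big|\int(\bar\Xi,\Xi)\cdot Z\Big| ,$$
*where $C$ depends only on $\gamma$.*

*Proof.* Exchanging the two halves of $Z$, we may take $\lambda\ge0$. If the bound fails, there is a sequence with $\omega\to0$ and $\|Z\|_*=1$, along which the last sum tends to zero and
$$\|(\mathcal L_\mu-\lambda\Sigma)Z\|_{L^1}=o(|\omega|^{1/2}).\tag{12}$$
Each component $z$ solves $-z''+\kappa^2z=f$, with $\kappa\in[0,\infty)\cup i[0,\infty)$. Here $f$ is the corresponding component of $V_\mu Z$, plus $o(1)$ in $L^1$. It is therefore bounded in $L^1$. Compact support gives
$$z'+\kappa z=\int_x^\infty e^{-\kappa(y-x)}f\,dy,\qquad z'-\kappa z=-\int_{-\infty}^xe^{-\kappa(x-y)}f\,dy .\tag{13}$$
For imaginary $\kappa$ we also use these identities with $-\kappa$.

Thus $|z'|+|\kappa z|\le C$. This keeps $\lambda$ bounded and gives $|Z|\le C\langle x\rangle$. Along a subsequence, $\lambda\to\lambda_\infty$ and $Z\to Z_\infty$ locally uniformly, with $\|Z_\infty\|_*=1$ and $\mathcal LZ_\infty=\lambda_\infty\Sigma Z_\infty$. The identities (13) pass to the limit. They show that $Z_\infty'$ decays exponentially, and that $Z_\infty$ does too unless $\lambda_\infty=1$.

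The value $\lambda_\infty=0$ is impossible. Indeed, by (7) and $\int xss'\ne0$, no nonzero element of $\ker\mathcal L$ has vanishing pairings with all the $\Xi$. Lemma 4 leaves only $\lambda_\infty=1$ and $Z_\infty=c_0\varrho$ with $c_0\neq0$.

The first two components, with unit vectors $\mathbf e_\pm$, have $\kappa_\pm^2=\mu_\pm-\lambda$. Put $\bar\kappa=\max|\kappa_\pm|$. Then $\bar\kappa\to0$, $|\omega|\le2\bar\kappa^2$ and $|\lambda-1|\le3\bar\kappa^2$. Consider the uniformly bounded test function
$$\Theta=\varrho+\sum_\pm(e^{-\kappa_\pm|x|}-1)\mathbf e_\pm .$$
Using $(\mathcal L-\Sigma)\varrho=0$, we find
$$(\mathcal L_\mu-\lambda\Sigma)\Theta=\sum_\pm\kappa_\pm\big(2\delta(x)+|x|V\big)\mathbf e_\pm+O(\bar\kappa^2e^{-|x|}).$$
Pair this bilinearly with $Z$. By (12) and $(V\varrho)_\pm=-\varrho_\pm''$,
$$o(\bar\kappa)=c_0\sum_\pm\kappa_\pm\Big(2\varrho_\pm(0)-\int|x|\varrho_\pm''\Big)=2c_0(\kappa_++\kappa_-).$$
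Both $\kappa_\pm$ lie in the first quadrant, so $|\kappa_++\kappa_-|\ge\bar\kappa$. This is a contradiction. ∎

We can now prove relaxation. We follow Cuccagna and Maeda [13] in combining a smoothing estimate with the virial method of Kowalczyk, Martel and Muñoz [14]. An extra power of $\langle x\rangle$ in the virial weight compensates for the factor $|\omega|^{-1/2}$ in Lemma 5.

**Lemma 6.** *Let $w$ be a Schwartz solution of $iw_t+w_{xx}+N(w)=G$ for $t\ge t_1>0$, where $\|G\|_2\lesssim p$ and $G=0$ for $x\le cpt$. Assume:*

*(a) $w(t)$ is within $O(p^{-1})$ in $H^1$ of a polar profile of amplitude $1$, whose center is $O(t)$ if $G\not\equiv0$;*

*(b) $M(w)=4+O(p^{-2})$ and $P(w)=P(w(t_1))+O(p^{-2})$;*

*(c) $|S(w(t_1))|\ge c/p$.*

*Then, for large $p$,*
$$w(t,x+y)=e^{i\theta}e^{iqx}(\eta_\mu+\epsilon)(x),\tag{14}$$
*where $\mu(t)$ and $q(t)=O(p^{-1})$ converge and $\epsilon\to0$ locally uniformly. Moreover $\dot y-2q\to0$ and $\dot\theta-\mu-q^2\to0$. At all times,*
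$$M_\pm(\eta_{\mu(t)})=M_\pm(w(t_1))+O(p^{-7/5}).\tag{15}$$

*Proof.* Choose the six parameters in (14) so that $\langle\epsilon,\Xi_\mu\rangle=0$ for the functions (11). The Jacobian of these conditions is invertible by (7) and parity. This gives
$$\|\epsilon\|_{H^1}+|q|+|\mu-(1,1)|\lesssim p^{-1},\qquad M_\pm(w)=M_\pm(\eta_\mu)+\|\epsilon_\pm\|_2^2 .\tag{16}$$
By (7), (b) and (c), the value $\mu^0=\mu(t_1)$ satisfies the hypotheses of Lemma 5, with $|\omega|$ comparable to $1/p$.

Put $\beta=\dot\theta-q\dot y+q^2-\mu$ and $\nu=\dot y-2q$, and let $\tilde G$ be $G$ in the frame (14). Then
$$i\epsilon_t+\epsilon_{xx}-\mu\epsilon+N(\eta+\epsilon)-N(\eta)=(\beta+\dot qx+i\nu\partial_x)(\eta+\epsilon)-i\dot\mu\cdot\partial_\mu\eta+\tilde G .\tag{17}$$
The operator $-\partial_x^2+\mu-N'(\eta)$ maps each $i\Xi_\mu$ into the span of the $\Xi_\mu$. It therefore drops out when we differentiate the orthogonality conditions, and we obtain
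$$\mathfrak m:=|\beta|+|\nu|+|\dot q|+|\dot\mu|\lesssim\|\epsilon\|_*^2+\mathfrak g,\qquad \mathfrak g=e^{-cp^{2/5}t}.\tag{18}$$

Set
$$B=p^{3/5},\qquad \zeta^2=\langle x\rangle^{3/4}e^{-2\langle x\rangle/B},\qquad \phi=\int_0^x\zeta^2,\qquad \phi_\infty=\phi(+\infty)\lesssim B^{7/4}.$$
We work on an interval $[t_1,T]$ on which
$$|\mu-\mu^0|\le B^{-2}.\tag{19}$$
With $v=\zeta\epsilon$, define
$$\mathcal E=\int\big(|v_x|^2+\langle x\rangle^{-2}|v|^2\big)dx,\qquad \mathcal X^2=B^{-7/4}\int_{t_1}^T\mathcal E\,dt,\qquad \mathcal Y^2=\int_{t_1}^T\|\epsilon\|_*^2\,dt .$$
These definitions give $\|\epsilon_x\|_*^2\lesssim\mathcal E$ and the space-time bounds
$$\|\epsilon_x\|_{L^2(B\le|x|\le2B)}\lesssim B^{1/2}\mathcal X,\qquad \|\epsilon\|_{L^2(|x|\le2B)}\lesssim B^{3/2}\mathcal X .\tag{20}$$

*First we bound $\mathcal X$ by $\mathcal Y$.* With $\delta$ again denoting the change since $t_1$, let
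$$\mathcal V=\int\phi\operatorname{Im}\bar\epsilon\cdot\epsilon_x\,dx-\phi_\infty\big[\delta P(w)-q\,\delta M(w)\big].$$
By (b) and (16), $|\mathcal V|\lesssim B^{7/4}p^{-2}$. Pairing (17) with $2\phi\epsilon_x+\phi'\epsilon$ gives
$$\dot{\mathcal V}=\int\Big(2|v_x|^2+(\log\zeta)''|v|^2-\zeta^2F(\epsilon)\Big)dx+O\big(\|\epsilon\|_*\mathcal E^{1/2}+\|\epsilon\|_*^2+\mathfrak g\big).\tag{21}$$
The error has three sources.

- The mixed terms $N(\eta+\epsilon)-N(\eta)-N(\epsilon)$ are $O(e^{-3|x|/4}|\epsilon|)$.
- The terms $\mu\epsilon$ and $\beta\epsilon$ contribute zero. The other modulation terms, including $\phi_\infty\dot q\,\delta M$, contribute $O(\mathfrak m(1+\phi_\infty p^{-2}))=O(\mathfrak m)$.
- The source contributes $\phi_\infty[\frac d{dt}P(w)-q\frac d{dt}M(w)]+O(\mathfrak g)$. Its main part is cancelled by the last term of $\mathcal V$.

We have $(\log\zeta)''\ge-(\frac38+B^{-1})\langle x\rangle^{-2}$. Substituting $v=\langle x\rangle^{1/2}\tilde v$ proves the Hardy inequality
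$$\int|v_x|^2\ge\int\Big(\frac1{4\langle x\rangle^2}-\frac3{4\langle x\rangle^4}\Big)|v|^2 .$$
Since $\frac38<\frac12$, the quadratic part of the integral in (21) is at least $c\mathcal E-C\|\epsilon\|_*^2$.

For the quartic part we claim that
$$\int\zeta^2|\epsilon|^4\lesssim B^2\|\epsilon\|_\infty^2\mathcal E\lesssim p^{-4/5}\mathcal E .$$
On $|x|\le B$ this is immediate. On $|x|\ge B$ the function $\zeta^{-2}$ grows outward at logarithmic rate at least $1/B$. Integrating by parts as in [14], we find
$$Q:=\int_{|x|\ge B}\zeta^{-2}|v|^4\le4B\int_{|x|\ge B}\zeta^{-2}|v|^3|v_x|\le4B\|\epsilon\|_\infty Q^{1/2}\|v_x\|_2 ,$$
which proves the claim. Integrating (21) in time now yields
$$\mathcal X\lesssim B^{-7/8}\mathcal Y+p^{-1}.\tag{22}$$

*Next we bound $\mathcal Y$ by $\mathcal X$.* Let $\chi_B=\chi(x/B)$ be a smooth cutoff equal to $1$ on $|x|\le B$ and to $0$ on $|x|\ge2B$. Let $\vartheta(t)$ vanish outside $[t_1,T]$ and equal $1$ on $[t_1+B,T-B]$, with $|\dot\vartheta|\lesssim1/B$. If $T-t_1\le2B$, take $\vartheta=0$.

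The function $W=\vartheta\chi_B\epsilon$ solves the linearized equation at $\mu^0$ with a source. We estimate the source in $L^1_xL^2_t$, using Cauchy–Schwarz in $x$, (16) and (18)–(20).

| Source term | Bound, up to a constant |
|---|---|
| $2\chi_B'\epsilon_x+\chi_B''\epsilon$ | $\mathcal X$ |
| $(\mu-\mu^0)\chi_B\epsilon$ and $\chi_BN(\epsilon)$ | $(B^{-2}+p^{-2})B^2\mathcal X\lesssim\mathcal X$ |
| the rest of the nonlinearity, which is $O(p^{-1}e^{-3\lvert x\rvert/4}\lvert\epsilon\rvert)$ | $p^{-1}\mathcal Y$ |
| the modulation terms | $(1+B^{3/2}p^{-1})\lVert\mathfrak m\rVert_{L^2_t}\lesssim p^{-1}\mathcal Y+p^{-1}$ |
| $\dot\vartheta\chi_B\epsilon$ | $p^{-1}$ |

The term $\chi_B\tilde G$ vanishes. Orthogonality gives $|\langle W,\Xi\rangle|\lesssim p^{-1}\|\epsilon\|_*$.

Take the Fourier transform of $(W,\bar W)$ in time and apply Lemma 5 at each frequency. Plancherel's theorem and Minkowski's inequality give
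$$\Big(\int\|W\|_*^2dt\Big)^{1/2}\lesssim p^{1/2}\big(\mathcal X+p^{-1}\mathcal Y+p^{-1}\big).$$
Removing the two cutoffs costs $O(B^{1/2}p^{-1}+e^{-cB}\mathcal X)$. Hence
$$\mathcal Y\lesssim p^{1/2}\mathcal X+p^{-1/2}.\tag{23}$$
Since $p^{1/2}B^{-7/8}=p^{-1/40}$ is small, (22) and (23) imply, uniformly in $T$,
$$\mathcal X\lesssim p^{-1},\qquad \mathcal Y\lesssim p^{-1/2}.\tag{24}$$

*It remains to improve (19).* By (16),
$$M_\pm(\eta_\mu)+\int\chi_B|\epsilon_\pm|^2=M_\pm(w)-\int(1-\chi_B)|\epsilon_\pm|^2 .$$
Differentiate the right side using (17). The $G$ terms cancel up to $O(\mathfrak g)$. Real multiples of $\epsilon_\pm$, including $N_\pm(\epsilon)$, drop out. Terms containing $\eta$ carry a factor $e^{-cB}$. The derivative is thus bounded by a constant times
$$B^{-1}\int_{B\le|x|\le2B}|\epsilon||\epsilon_x|\,dx+p^{-2}\|\epsilon\|_*^2+\mathfrak g .$$
By (20) and (24), its time integral is $O(Bp^{-2})=O(p^{-7/5})$. This proves (15) on $[t_1,T]$.

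By (7) we get $|\mu-\mu^0|\lesssim p^{-7/5}$, which is much smaller than $B^{-2}=p^{-6/5}$. By continuity, (15), (19) and (24) hold with $T=\infty$.

Now $\mathfrak m$ is integrable, so $\mu$ and $q$ converge. The function $\|\epsilon\|_*^2$ is integrable and has a bounded derivative by (17), so it tends to zero. Then $\beta,\nu\to0$ by (18), and the $H^1$ bound makes the convergence of $\epsilon$ locally uniform. ∎

*Proof of the Theorem.* Each $w_j$ solves (2) with a source supported in $|x+2p_jt|\le1$ and of size $O(p)$ in $L^2$. Rescale to $k_j=1$, and reflect $x$ when $j=2$. Lemmas 1 and 3 give (a) and (b), and they give (c) because $\sin2\alpha\ne0$.

Lemma 6 and the boost $\mathcal B_j$ give the stated convergence. The norm and spin of the limit follow from (15) and Lemma 1. Undoing the scaling in (7) gives $\omega_j=-k_jS_j/\mathcal I+O(p^{-7/5})$, which is (6). ∎

Lemma 6 also applies to a single oscillaton. Take $\mu=(1+\omega/2,\,1-\omega/2)$ with $\omega\ne0$ small. Add a Schwartz perturbation of $H^1$ size at most $c|\omega|$, and rescale to $M=4$. With $p=1/|\omega|$ and $G=0$, the conservation laws and (8) give (a) and (b), while (7) gives (c). The solution therefore converges locally to a nearby oscillaton. So for every $\gamma<0$, oscillatons of small nonzero frequency are asymptotically stable as solutions of (2).

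To summarize, a fast antiferromagnetic collision of polar solitons with $\sin2\alpha\neq0$ ends in two exact oscillatons, whose spins and frequencies are given by (5) and (6). The norms of the two solitons need not be equal, and the coupling need not be near an integrable value. Formula (6) contains only the coupling ratio and the incoming data, so it could be tested directly where the axial trap and the quadratic Zeeman shift are negligible.

The convergence we prove is local around each wave, and we have not described the escaping radiation. We have also not computed the threshold for $\Delta p$, so we do not claim that it covers the particular speed simulated in [4]. Slow collisions, ferromagnetic couplings and perturbations that leave the invariant subspace (2) are not treated here.
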